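\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\title{Weak capacity and uniformization of metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcap}{wcap}
\DeclareMathOperator{\acap}{acap}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We show that a closed metric surface whose weak $2$-capacities are finite has a monotone parametrization by a surface of constant curvature, under which conformal modulus is at most a fixed multiple of weak capacity. We do not assume Ahlfors regularity, doubling, linear local connectivity, finite area, or any uniform bound on the capacities. Lindquist's weak capacity characterization of quasispheres follows, and extends to all metric $2$-spheres. We also bound the critical exponent $Q_w$ below by the topological dimension. Examples show that the weak-type hypothesis cannot be relaxed by any unbounded factor, and that the parametrization cannot always be chosen injective.
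\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the conformal structure that weak capacity imposes on a metric surface. The weak $p$-capacity $\wcap_p(A,B)$ of two open subsets of a compact metric space $Z$ was introduced by Lindquist \cite{L1}, following work of Bonk and Saksman \cite{BS}. One places weights on the edges of a hyperbolic filling of $Z$ so that every path from $A$ to $B$ has length at least $1$, and minimizes their weak $\ell^p$-norm. The definition needs neither a measure nor rectifiable curves in $Z$, which makes it suitable for fractal spaces.

Let $\varphi_2(t)$ be the supremum of $\wcap_2(A,B)$ over pairs of relative distance at least $t$. The main theorem of \cite{L2} states that an Ahlfors regular, linearly locally connected (LLC) metric $2$-sphere is quasisymmetrically equivalent to $\Stwo$ if and only if $\varphi_2(t_0)<\infty$ for some $t_0$. It is modeled on the combinatorial modulus criteria of Bonk and Kleiner \cite{BK}. Other characterizations of quasispheres appear in \cite{LRR} and \cite{Nt}. Like Cannon's combinatorial Riemann mapping theorem \cite{Ca}, all of these rest on uniform estimates.

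For surfaces of finite area, uniform estimates are no longer needed. After work of Rajala \cite{Ra}, Meier and Wenger \cite{MW}, and Ntalampekos and Romney \cite{NR1}, it was shown in \cite{NR2} that every metric surface of locally finite Hausdorff $2$-measure has a weakly quasiconformal parametrization. Finite area, however, is destroyed by quasisymmetric maps. Rajala, Rasimus and Romney \cite{RRR} treat fractal surfaces that come with a suitable measure.

Our main result removes Ahlfors regularity, the LLC condition and the uniform bound from Lindquist's theorem. The only remaining assumption is that each capacity is finite. A continuous surjection is \emph{monotone} if its fibers are connected. The other definitions are in Section \ref{sec:prelim}.

\begin{thm}\label{main}
Let $Z$ be a metric space homeomorphic to a closed connected surface. Suppose $\wcap_2(A,B)<\infty$ for all positively separated open sets $A,B\subseteq Z$. Then there are a Riemannian surface $\Sigma$ of constant curvature, homeomorphic to $Z$, and a monotone map $h\colon\Sigma\to Z$ such that
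\begin{equation}\label{eq:main}
\md_2(h^{-1}(A),h^{-1}(B))\le C\wcap_2(A,B)
\end{equation}
for all such $A,B$. The constant $C$ depends only on the scaling parameter of the filling.

The theorem remains true if $\wcap_2$ is replaced, in both hypothesis and conclusion, by the smaller asymptotic capacity $\acap_2$ of Definition \ref{def:cap}.
\end{thm}

When $Z$ is a sphere we may take $\Sigma=\Stwo$. Bounds on the capacities now translate into properties of $h$. A divergence condition of Lehto type makes it injective.

\begin{cor}\label{lehto}
In Theorem \ref{main}, suppose that for every $x\in Z$ there are radii $r_j\downarrow0$ with
\[
\sum_j \acap_2\bigl(B(x,r_{j+1}),Z\setminus\overline B(x,r_j)\bigr)^{-1}=\infty .
\]
Then $h$ is a homeomorphism.
\end{cor}

For instance, the capacity of an annulus with radii $r$ and $2r$ may grow like $\log(1/r)$. Under a uniform bound we recover \cite[Theorem 1.1]{L2}, by an independent proof and in a form that applies to every metric sphere. We write $\varphi_2^a$ for the analogue of $\varphi_2$ defined with $\acap_2$.

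\begin{thm}\label{qs}
For a metric space $Z$ homeomorphic to $\Stwo$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is quasisymmetrically equivalent to $\Stwo$.
\item[(ii)] $Z$ is LLC and $\varphi_2(t)<\infty$ for all $t>0$.
\item[(iii)] $Z$ is LLC and $\varphi_2(1/6)<\infty$.
\item[(iv)] $Z$ is doubling and LLC, and $\varphi^a_2(t_0)<\infty$ for some $t_0>0$.
\end{enumerate}
\end{thm}

Two critical exponents are studied in \cite{L2}. The exponent $Q_w$ is the infimum of the $p>1$ for which all weak $p$-capacities are finite, while $Q_w'$ also requires a bound in terms of relative distance. The first half of our proof works for every $p$ and gives the following.

\begin{thm}\label{dim}
Let $Z$ be a compact, connected, locally connected metric space and let $p>1$. Suppose $\acap_p(A,B)<\infty$ for all positively separated open sets $A,B$. Then the topology of $Z$ is induced by a metric of finite Hausdorff $p$-measure. In particular, $Q_w(Z)$ is at least the topological dimension of $Z$.
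\end{thm}

Thus $Q_w\ge2$ for every closed metric surface. Theorem \ref{main} treats the case where the infimum defining $Q_w$ is attained at $2$. In \cite{L2} this case was reached only in the presence of a cocompact group action.

Our last result shows that Theorem \ref{main} is sharp in two respects.

\begin{thm}\label{sharp}
{\normalfont(i)} There is a metric $2$-sphere with finite weak $2$-capacities for which no homeomorphism $h\colon\Stwo\to Z$ satisfies \eqref{eq:main}, whatever the constant.

{\normalfont(ii)} Let $\psi(\lambda)\to\infty$ as $\lambda\to0$. There is a $2$-sphere $Z\subseteq\R^3$ on which every positively separated pair of open sets has an admissible function $\tau$ with
\[
\#\{\tau>\lambda\}\le\psi(\lambda)\lambda^{-2}\quad\text{for all small }\lambda,
\]
but for which no monotone map $h\colon\Stwo\to Z$ satisfies \eqref{eq:main}, whatever the constant.
\end{thm}

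In particular, the condition $Q_w=2$ alone is not enough. Even among Ahlfors regular LLC spheres, Theorem \ref{main} covers spaces that are not quasispheres and have infinite area; see Remark \ref{rug}. We claim no reverse inequality in \eqref{eq:main}. The theorem of \cite{NR2} is an ingredient of our proof and is not reproved here.

The proof has three steps. In Section \ref{sec:paths} we convert admissible functions into continuous potentials on $Z$. In Section \ref{sec:measure} we use countably many potentials to define new metrics on $Z$, and bound their Hausdorff measures linearly in the capacities. In Section \ref{sec:unif} we uniformize one of these metrics, and then use convexity to find one conformal structure that suits all the potentials. Section \ref{sec:qs} contains the proofs of Corollary \ref{lehto} and Theorem \ref{qs}, and Section \ref{sec:ex} contains the examples.

We write $a\lesssim b$ if $a\le Cb$. In Sections \ref{sec:paths} and \ref{sec:measure}, such constants depend only on $p$ and the scaling parameter. We write $a_+=\max(a,0)$.

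\section{Preliminary definitions}\label{sec:prelim}

\subsection{Metric notions}
Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$. Nonempty sets $A,B$ are \emph{positively separated} if $\dist(A,B)>0$. Their \emph{relative distance} is
\[
\Delta(A,B)=\frac{\dist(A,B)}{\min(\diam A,\diam B)}.
\]
Continua are assumed to have more than one point. Hausdorff measure $\mH^2$ is normalized to agree with area in the plane.

A space is \emph{doubling} if every ball is covered by boundedly many balls of half the radius. It is \emph{LLC} if, for some $\lambda\ge1$, any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$. We refer to \cite{He} for quasisymmetric maps. On a Riemannian surface, $\md_2(A,B)$ is the conformal modulus of the family of paths from $A$ to $B$.

\subsection{Hyperbolic fillings}
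Let $(Z,d)$ be compact and connected, scaled so that $\diam Z=1$. Fix a \emph{scaling parameter} $s>1$. For $n\ge1$, the vertices of level $n$ are the points of a maximal subset of $Z$ with mutual distances at least $s^{-n}$. We write $\ell(v)$ for the level of $v$, use $v$ also for its center in $Z$, and put $B_v=B(v,2s^{-\ell(v)})$. Level $0$ has one vertex $O$, with $B_O=Z$. Distinct vertices are adjacent if their levels differ by at most $1$ and their balls meet. The resulting graph $X$ is connected and each level is finite, but the degree need not be bounded.

For $x\in Z$, let $v_n(x)$ be a vertex of level $n$ nearest to $x$. Then $d(x,v_n(x))<s^{-n}$ for $n\ge1$. Consequently,
\begin{equation}\label{eq:adj}
d(x,y)\le s^{-n}\ \Longrightarrow\ v_n(x)\text{ is adjacent to }v_{n+1}(y),
\end{equation}
and in this case $v_n(x)$ is also adjacent or equal to $v_n(y)$.

A path is a sequence of successively adjacent vertices. It is \emph{vertical} if the level increases at every step. A ray converges to $z\in Z$ if its levels tend to infinity and its centers tend to $z$. Every vertical ray converges. We let $E_k$ be the set of edges between levels $k$ and $k+1$. For $e\in E_k$, we let $z_e$ be the center of the endpoint of level $k+1$.

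\subsection{Weak capacity and asymptotic capacity}
Let $\tau$ be a function from the edges of $X$ to $[0,1]$. It is \emph{admissible} for positively separated open sets $A,B$ if every two-sided infinite path with one limit in $A$ and the other in $B$ has $\tau$-length at least $1$. For $p>1$ put
\[
\norm{\tau}_{p,\infty}^p=\sup_{\lambda>0}\lambda^p\,\#\{\tau>\lambda\},\qquad
S_\tau(t)=\sum_e(\tau(e)^p-t)_+ ,
\]
and
\[
[\tau]_p=\limsup_{t\to0}\frac{S_\tau(t)}{\log(1/t)},\qquad
K(\tau)=\sup_{0<t\le1/2}\frac{S_\tau(t)}{\log(1/t)} .
\]

\begin{defn}\label{def:cap}
The \emph{weak capacity} and the \emph{asymptotic capacity} of $A$ and $B$ are
\[
\wcap_p(A,B)=\inf_\tau\norm{\tau}_{p,\infty}^p,\qquad \acap_p(A,B)=\inf_\tau\,[\tau]_p ,
\]
where $\tau$ ranges over admissible functions. Their suprema over pairs with $\Delta(A,B)\ge t$ are denoted by $\varphi_p(t)$ and $\varphi_p^a(t)$.
\end{defn}

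The first quantity is the one defined with edge functions in \cite{L1,L2}. The second uses the logarithmic mean familiar from the Dixmier trace. For $0<t<1$,
\begin{equation}\label{eq:S}
S_\tau(t)=\int_t^1\#\{\tau^p>y\}\,dy\le\norm{\tau}_{p,\infty}^p\log(1/t),
\end{equation}
so $\acap_p\le\wcap_p$. If $[\tau]_p<\infty$, then $K(\tau)<\infty$ and each set $\{\tau>\lambda\}$ with $\lambda>0$ is finite. Changing $\tau$ on finitely many edges does not change $[\tau]_p$. Also, $[\max(\tau,\tau')]_p\le[\tau]_p+[\tau']_p$.

\section{Path lemmas and potentials}\label{sec:paths}

In this section $Z$ is compact and connected, and $[\tau]_p<\infty$. For $n\ge0$ and $t>0$, define a measure on $Z$ by
\[
\nu_{n,t}=\sum_{j\ge0}s^{-j/2}\sum_{e\in E_{n+j}}\bigl(\tau(e)^p-ts^{-j}\bigr)_+\,\delta_{z_e}.
\]
Then
\begin{equation}\label{eq:mass}
\sum_{n\ge0}\nu_{n,t}(Z)\le\sum_{j\ge0}s^{-j/2}S_\tau(ts^{-j})<\infty .
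\end{equation}
We measure the size of $\tau$ near $x$, from level $n$ on, by
\[
\omega_n^\tau(x)=\inf_{t>0}\Bigl(t+\nu_{n,t}\bigl(B(x,2s^{-n})\bigr)\Bigr)^{1/p}.
\]
By \eqref{eq:mass}, $\omega_n^\tau\to0$ uniformly on $Z$ as $n\to\infty$.

\subsection{Path lemmas}
Short paths are found by averaging, as with the binary path structures of \cite{L1,L2} and the Hausdorff content estimates of \cite{HK}. Here the path must end on a prescribed subgraph, and the estimate must not involve the degree of $X$.

\begin{lemma}\label{path}
Let $x\in Z$ and $m\ge n\ge1$. Let $\Gamma$ be a connected subgraph of $X$ that contains $v_m(x)$, and also contains a vertex $w$ with
\begin{equation}\label{eq:exit}
\ell(w)\le n\quad\text{or}\quad d(x,w)\ge s^{-n}.
\end{equation}
Then there is a vertical path from $v_n(x)$ to $\Gamma$ whose centers lie in $B(x,2s^{-n})$ and whose $\tau$-length is $\lesssim\omega_n^\tau(x)$.
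\end{lemma}

\begin{proof}
We may assume $m>n$. Take a path $w_0=v_m(x),w_1,\dots,w_q$ in $\Gamma$ on which only $w_q$ satisfies \eqref{eq:exit}. We claim that for each $r\in[0,s^{-n}]$ there is $i<q$ with
\begin{equation}\label{eq:r}
|r-d(x,w_i)|\le4s^{1-\ell(w_i)}.
\end{equation}
If $d(x,w_q)\ge s^{-n}$, this follows from the bounds $d(x,w_0)<s^{-m}$ and $d(w_i,w_{i+1})\le4s^{1-\ell(w_i)}$. Otherwise $\ell(w_{q-1})=n+1$, and $i=q-1$ works for every $r$.

Given $r$, take the least such $i$ and let $z$ be the center of $w_i$. By \eqref{eq:adj},
\[
P_r=\bigl(v_n(x),v_{n+1}(z),\dots,v_{\ell(w_i)}(z)\bigr)
\]
is a vertical path. It ends at $w_i$, and its centers lie in $B(x,2s^{-n})$. If $e\in E_{n+j}$ lies on $P_r$, then $\ell(w_i)\ge n+j+1$, and \eqref{eq:r} gives $|r-d(x,z_e)|\le5s^{-n-j}$. So when $r$ is uniformly distributed in $[0,s^{-n}]$, the edge $e$ lies on $P_r$ with probability at most $10s^{-j}$.

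Let $e_j\in E_{n+j}$ be the edges of $P_r$. For every $t>0$, H\"older's inequality gives
\[
\Bigl(\sum_j\tau(e_j)\Bigr)^p\lesssim\sum_js^{j/2}\tau(e_j)^p
\lesssim t+\sum_js^{j/2}\bigl(\tau(e_j)^p-ts^{-j}\bigr)_+ .
\]
The mean of the last sum is at most $10\,\nu_{n,t}(B(x,2s^{-n}))$. The shortest of the finitely many paths $P_r$ therefore has the required length.
\end{proof}

\begin{lemma}\label{ray}
If $s^{-n}\le1/4$, there is a vertical ray from $v_n(x)$ to a point of $\overline B(x,2s^{-n})$ whose $\tau$-length is $\lesssim\omega^\tau_n(x)$.
\end{lemma}

\begin{proof}
Since $Z$ is connected, the vertices of any level $m\ge n$ span a connected subgraph. Since $\diam Z=1$, one of them is at distance at least $1/4$ from $x$. Lemma \ref{path} gives a vertical path from $v_n(x)$ to level $m$. Each level is finite, so a subsequence of these paths converges to a ray as $m\to\infty$.
\end{proof}

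\subsection{Potentials}
The $\tau$-distance from $A$ need not extend continuously to $Z$. We correct this by removing its local extrema. This is Lebesgue's straightening of a function, but it is carried out in $X$ and not in $Z$. For that reason it needs no quantitative connectivity of $Z$.

\begin{prop}\label{potential}
Let $\tau_0$ be admissible for $A,B$, with $[\tau_0]_p<\infty$. Let $F_0\subseteq A$ and $F_1\subseteq B$ be nonempty finite unions of continua. Then there are an edge function $\tau$ with $[\tau]_p=[\tau_0]_p$, a vertex function $W$ with values in $[0,1]$, and a continuous function $u\colon Z\to[0,1]$, such that $u=0$ on $F_0$, $u=1$ on $F_1$, and
\begin{align}
|W(v)-W(w)|&\le2\tau(vw)&&\text{for every edge }vw,\label{eq:P1}\\
|u(x)-W(v_n(x))|&\lesssim\omega_n^\tau(x)&&\text{for all }x\in Z,\ n\ge0.\label{eq:P2}
\end{align}
\end{prop}

\begin{proof}
We work with $\tau=\tau_0$ and modify it at the end. For $i=0,1$, let $V_i$ be the set of vertices of level at least $n_0$ whose balls meet $F_i$. If $v\in V_0$ has level $n$ and $x\in B_v\cap F_0$, then $v$ is adjacent or equal to $v_n(x)$. Both $\omega_n^\tau$ and the values of $\tau$ near level $n$ tend to $0$ uniformly. By Lemma \ref{ray} we can therefore fix $n_0$ so that every $v\in V_0$ is joined to a point of $A$ by a ray of $\tau$-length at most $1/4$, and likewise for $V_1$ and $B$. By admissibility, every path from $V_0$ to $V_1$ has $\tau$-length at least $1/2$.

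Consider the vertex functions $W$ with values in $[0,1]$ that satisfy \eqref{eq:P1} and equal $i$ on $V_i$. This class contains $\min(1,2\dist_\tau(\cdot,V_0))$, and it is compact under pointwise convergence. Choose positive summable numbers $c_e$, and let $W$ minimize $\sum_{vw}c_{vw}|W(v)-W(w)|$ over the class.

Let $0\le c<1$. Then every component $\Gamma$ of the subgraph spanned by $\{W>c\}$ meets $V_1$. Otherwise we could replace $W$ by $c$ on $\Gamma$. This would preserve the values on $V_0\cup V_1$, increase no difference $|W(v)-W(w)|$, and strictly decrease the difference along each edge leaving $\Gamma$.

Choose $n_1\ge n_0$ so that each of the continua making up $F_0$ and $F_1$ has diameter at least $6s^{-n_1}$. Let $m\ge n\ge n_1$ and $0\le c<W(v_m(x))$, and let $\Gamma$ be the component of $\{W>c\}$ containing $v_m(x)$. We check that $\Gamma$ has a vertex satisfying \eqref{eq:exit}. Take $w\in\Gamma\cap V_1$, and suppose $\ell(w)>n$. The ball $B_w$ meets one of the continua in $F_1$. The vertices of level $\ell(w)$ whose balls meet that continuum span a connected subgraph and lie in $V_1$, so they lie in $\Gamma$. One of them is at distance at least $s^{-n}$ from $x$, as required.

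Lemma \ref{path} and \eqref{eq:P1} now give $c-W(v_n(x))\lesssim\omega_n^\tau(x)$. Let $c\uparrow W(v_m(x))$, and argue in the same way for $1-W$. We obtain
\[
|W(v_m(x))-W(v_n(x))|\lesssim\omega_n^\tau(x),\qquad m\ge n\ge n_1 .
\]
Hence $W(v_n(x))$ converges uniformly to a function $u$, which equals $i$ on $F_i$ and satisfies \eqref{eq:P2} for $n\ge n_1$. If $d(x,y)\le s^{-n}$, then $v_n(x)$ and $v_n(y)$ are adjacent or equal. Together with \eqref{eq:P1} and \eqref{eq:P2}, this shows that $u$ is continuous.

Finally, increase $\tau$ to $1$ on the finite set $E_0\cup\dots\cup E_{n_1}$. For $n<n_1$, the edge from $v_n(x)$ to $v_{n+1}(x)$ then gives $\omega_n^\tau(x)^p\ge\inf_t(t+(1-t)_+)=1$. So \eqref{eq:P2} holds for all $n$.
\end{proof}

\section{Hausdorff measure and critical exponents}\label{sec:measure}

Let $(\tau_i,W_i,u_i)$, $i\ge1$, be triples given by Proposition \ref{potential}. For positive numbers $a_i$ with
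\begin{equation}\label{eq:a}
\sum_ia_i\bigl(1+K(\tau_i)\bigr)<\infty,
\end{equation}
define a continuous map $\Phi_a\colon Z\to\ell^p$ by $\Phi_a(x)=(a_i^{1/p}u_i(x))_i$. The next estimate is linear in $a$, which is essential in Section \ref{sec:unif}.

\begin{prop}\label{area}
We have $\mH^p(\Phi_a(Z))\lesssim\sum_ia_i[\tau_i]_p$.
\end{prop}

\begin{proof}
Put
\[
\alpha=\sum_ia_i,\qquad \sigma=\sum_ia_i\tau_i^p,\qquad \Psi(v)=(a_i^{1/p}W_i(v))_i ,
\]
and let $R_n(x)=\norm{\Phi_a(x)-\Psi(v_n(x))}_p^p$. Then $R_n(x)\to0$ for each $x$, and $\norm{\Psi(v)-\Psi(w)}_p\le2\sigma(vw)^{1/p}$ on each edge. Let $\mu_{n,t}=\sum_ia_i\nu^i_{n,t}$, where $\nu^i_{n,t}$ is the measure attached to $\tau_i$. By \eqref{eq:P2}, there is $C_1=C_1(p,s)\ge1$ such that for all $t>0$,
\begin{equation}\label{eq:R}
R_n(x)\le C_1\bigl(\alpha t+\mu_{n,t}(B(x,2s^{-n}))\bigr).
\end{equation}

For each $n\ge0$ we select a finite set $Y_n\subseteq Z$, one point at a time. Among the points at distance at least $4s^{-n}$ from all those already selected, we select one at which $R_n$ is at least half its supremum over those points. The process ends by compactness. The balls $B(x',2s^{-n})$ with $x'\in Y_n$ are disjoint. Moreover, for each $x\in Z$ there is $x'\in Y_n$ with
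\begin{equation}\label{eq:greedy}
d(x,x')<4s^{-n},\qquad R_n(x')\ge R_n(x)/2 .
\end{equation}
For $y>0$ set
\[
N(y)=1+\#\{e:\sigma(e)>y\}+\sum_{n\ge0}\#\{x'\in Y_n:R_n(x')>y/2\}.
\]

We claim that $\Phi_a(Z)$ is covered by at most $N(y)$ balls of radius $\lesssim y^{1/p}$. Fix an integer $L$ with $s^L\ge4$, and put $k(n)=(n-L)_+$. As centers we use the images under $\Psi$ of the following vertices:
\begin{itemize}
\item the root $O$;
\item the endpoint of level $k+1$ of each edge $e\in E_k$, $k\ge0$, with $\sigma(e)>y$;
\item the vertex $v_{k(n)}(x')$, for each $n$ and each $x'\in Y_n$ with $R_n(x')>y/2$.
\end{itemize}
Let $x\in Z$. If $R_0(x)\le y$, then $\Phi_a(x)$ is within $y^{1/p}$ of $\Psi(O)$. Otherwise, let $n$ be the last index with $R_n(x)>y$, and take $x'$ as in \eqref{eq:greedy}. With $k=k(n)$, the sequence
\[
v_k(x'),\ v_{k+1}(x),\ \dots,\ v_{n+1}(x)
\]
is a vertical path with at most $L+1$ edges, by \eqref{eq:adj}. The point $\Phi_a(x)$ is within $y^{1/p}$ of $\Psi(v_{n+1}(x))$. Follow the path backwards, stopping just before the first edge with $\sigma>y$, or else at $v_k(x')$. We stop at a listed vertex, and $\Psi$ has moved by at most $2(L+1)y^{1/p}$. This proves the claim.

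It remains to find small values of $y$ for which $yN(y)$ is controlled. By \eqref{eq:R} and disjointness,
\[
\int_{2C_1\alpha t}^\infty\#\{x'\in Y_n:R_n(x')>y/2\}\,dy
=2\sum_{x'\in Y_n}\bigl(R_n(x')-C_1\alpha t\bigr)_+\le2C_1\mu_{n,t}(Z).
\]
Also,
\[
\int_{\alpha t}^\infty\#\{\sigma>y\}\,dy=\sum_e(\sigma(e)-\alpha t)_+\le\sum_ia_iS_{\tau_i}(t).
\]
Using \eqref{eq:mass}, we get for small $t$
\[
\int_{2C_1\alpha t}^1N(y)\,dy\lesssim1+\sum_i\sum_{j\ge0}a_is^{-j/2}S_{\tau_i}(ts^{-j}).
\]
Divide by $\log(1/t)$. For $t\le1/2$, the $(i,j)$ term is then at most $a_iK(\tau_i)s^{-j/2}(1+j\log_2s)$, which is summable by \eqref{eq:a}. We may therefore take the upper limit as $t\to0$ term by term. This gives
\[
\liminf_{y\to0}yN(y)\le\limsup_{t\to0}\frac1{\log(1/t)}\int_{2C_1\alpha t}^1N(y)\,dy\lesssim\sum_ia_i[\tau_i]_p .
\]
The proposition follows from this and the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
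Fix a countable base of $Z$ consisting of nonempty connected open sets. Call the closure of a nonempty finite union of them a \emph{plate}. For disjoint plates $F_0,F_1$, let $c(F_0,F_1)$ be the infimum of $\acap_p(A,B)$ over positively separated open sets $A\supseteq F_0$ and $B\supseteq F_1$. It is finite by hypothesis. For each such pair of plates and each $k\ge1$, Proposition \ref{potential} gives a triple $(\tau,W,u)$ with
\begin{equation}\label{eq:family}
u|_{F_0}=0,\qquad u|_{F_1}=1,\qquad[\tau]_p\le c(F_0,F_1)+1/k .
\end{equation}
Enumerate these triples and choose $a$ satisfying \eqref{eq:a}. The functions $u_i$ separate points, so $\Phi_a$ is an embedding. Its image has finite $\mH^p$-measure by Proposition \ref{area}. The last assertion follows because Hausdorff dimension is at least topological dimension \cite[Chapter VII]{HW}.
\end{proof}

\section{Uniformization}\label{sec:unif}

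\subsection*{Results on surfaces of finite area}
We use the following theorem of Ntalampekos and Romney \cite{NR2}. For the Sobolev regularity of weakly quasiconformal maps, see also \cite[Section 7]{NR1}.

\begin{thm}[\cite{NR2}]\label{NR}
Let $Y$ be a metric space homeomorphic to a closed connected surface, with $\mH^2(Y)<\infty$. Then there are a Riemannian surface $\Sigma_0$ homeomorphic to $Y$ and a monotone map $h_0\colon\Sigma_0\to Y$ such that $\md_2\Gamma\le\frac4\pi\md_2h_0(\Gamma)$ for every path family $\Gamma$. The map $h_0$ belongs to $N^{1,2}(\Sigma_0,Y)$. In particular, $u\circ h_0\in W^{1,2}(\Sigma_0)$ for every Lipschitz function $u$ on $Y$.
\end{thm}

Only monotonicity and the last sentence will be needed. We also use the fact that a map between homeomorphic closed surfaces is monotone if and only if it is a uniform limit of homeomorphisms \cite{Yo}.

\subsection*{Choice of a conformal structure}
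Let $Z$ be a closed connected metric surface on which $\acap_2$ is finite. Take the triples $(\tau_i,W_i,u_i)$ of \eqref{eq:family} with $p=2$. Put $w_i=C_2[\tau_i]_2$, where $C_2=C_2(s)$ is the constant in Proposition \ref{area}. Thus
\begin{equation}\label{eq:lin}
\mH^2(\Phi_a(Z))\le\sum_ia_iw_i
\end{equation}
whenever $a$ satisfies \eqref{eq:a}. Fix one such sequence $b$, and apply Theorem \ref{NR} to $\Phi_b(Z)$. We obtain a monotone map $h_0\colon\Sigma_0\to Z$ for which every $f_i=u_i\circ h_0$ lies in $W^{1,2}(\Sigma_0)$.

So far the individual Dirichlet integrals of the $f_i$ are not controlled by the $w_i$. We change the conformal structure to achieve this. Write $D_g$ for the Dirichlet integral in a metric $g$.

\begin{lemma}\label{jac}
Let $m\ge2$ and $a_1,\dots,a_m>0$, and put $M=\sum_{i\le m}a_i\nabla f_i\otimes\nabla f_i$. Then
\[
\int_{\Sigma_0}\sqrt{\det M}\le\sum_{i\le m}a_iw_i .
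\]
\end{lemma}

\begin{proof}
Set $a_i=\epsilon b_i$ for $i>m$. Let $P\colon\ell^2\to\R^m$ be the coordinate projection, and let $G=P\circ\Phi_a\circ h_0$. The Jacobian of $G$ is $\sqrt{\det M}$. Up to a null set, $\Sigma_0$ is a countable union of sets on which the Sobolev map $G$ is Lipschitz. The area formula therefore gives
\[
\int_{\Sigma_0}\sqrt{\det M}\le\int_{\R^m}\#G^{-1}(y)\,d\mH^2(y).
\]

Cover $\Sigma_0$ by finitely many open coordinate squares. In each, choose dense countable families of horizontal and vertical segments on which $G$ is absolutely continuous. Let $T$ be their union. Every continuum in $\Sigma_0$ meets $T$, and $\mH^2(G(T))=0$. Each fiber of $h_0$ is a point or a continuum. So for $y\notin G(T)$,
\[
\#G^{-1}(y)=\#\bigl(P^{-1}(y)\cap\Phi_a(Z)\bigr).
\]
Since $P$ is $1$-Lipschitz, the integral of the right side is at most $\mH^2(\Phi_a(Z))$; see \cite[2.10.11]{Fe}. Apply \eqref{eq:lin} and let $\epsilon\to0$.
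\end{proof}

The passage from area to energy in the next proof is the idea of Morrey's $\epsilon$-conformal lemma \cite{Mo}. Convexity then turns bounds for weighted sums into a bound for each function.

\begin{lemma}\label{convex}
For each $m\ge2$ there is a smooth metric $g_m$ on $\Sigma_0$ such that $D_{g_m}(f_i)\le2w_i+1/m$ for all $i\le m$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of smooth fields $H$ of positive definite symmetric endomorphisms of $T\Sigma_0$ with $\det H\ge1$. It is convex, by Minkowski's determinant inequality. Hence the set $\mathcal C\subseteq\R^m$ of vectors
\[
\Bigl(\int_{\Sigma_0}\langle H\nabla f_i,\nabla f_i\rangle\Bigr)_{i\le m},\qquad H\in\mathcal A,
\]
is convex. We claim that
\begin{equation}\label{eq:inf}
\inf_{c\in\mathcal C}\sum_{i\le m}a_ic_i\le2\sum_{i\le m}a_iw_i\qquad\text{for all }a_1,\dots,a_m\ge0 .
\end{equation}
Since the $c_i$ are nonnegative, it suffices to treat positive $a_i$. With $M$ as in Lemma \ref{jac}, the sum on the left is $\int\tr(HM)$. Put
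\[
M_\epsilon=M+\epsilon(\tr M)I,\qquad H_\epsilon=\sqrt{\det M_\epsilon}\,M_\epsilon^{-1},
\]
with $H_\epsilon=I$ where $M=0$. The field $H_\epsilon$ is bounded and measurable, has determinant $1$, and satisfies $\tr(H_\epsilon M)\le2\sqrt{\det M_\epsilon}$. It is an almost everywhere limit of uniformly bounded elements of $\mathcal A$. By dominated convergence, the infimum in \eqref{eq:inf} is at most $2\int\sqrt{\det M_\epsilon}$. Letting $\epsilon\to0$ and using Lemma \ref{jac} proves the claim.

It follows that $\mathcal C$ meets the open convex set $\{c:c_i<2w_i+1/m\text{ for all }i\}$. Otherwise a separating hyperplane would give a nonzero vector $a\ge0$ violating \eqref{eq:inf}. Take a corresponding field $H$ and divide it by $\sqrt{\det H}$, which does not increase the integrals. The metric $g_m=\langle H^{-1}\cdot,\cdot\rangle$ then satisfies $D_{g_m}(f)=\int\langle H\nabla f,\nabla f\rangle$.
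\end{proof}

\subsection*{Passage to the limit}
The remaining argument is the usual compactness argument from the Plateau--Douglas problem.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the version with $\acap_2$. By classical uniformization and the conformal invariance of the Dirichlet integral, we may assume that each $g_m$ has curvature $\pm1$, or is flat with area $1$.

We first record a length--area estimate. Given $\epsilon>0$, compactness provides $k$ and $\delta>0$ such that $d(x,y)\ge\epsilon$ implies $\max_{i\le k}|u_i(x)-u_i(y)|\ge\delta$. Let $\phi$ be a continuous map from the cylinder $\mathbb S^1\times(0,\Lambda)$ to $Z$ with $u_i\circ\phi\in W^{1,2}_{\mathrm{loc}}$. If the image of every circle $\mathbb S^1\times\{r\}$ has diameter at least $\epsilon$, then the Cauchy--Schwarz inequality on these circles gives
\begin{equation}\label{eq:LA}
\Lambda\le2\pi\delta^{-2}\sum_{i\le k}\int|\nabla(u_i\circ\phi)|^2 .
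\end{equation}

Suppose the Euler characteristic of $Z$ is at most $0$. We claim that the injectivity radii of the $g_m$ are bounded below. If not, then along a subsequence $(\Sigma_0,g_m)$, or its orientable double cover, contains essential conformal cylinders whose heights tend to infinity. This follows from the collar lemma in the hyperbolic case and is elementary in the flat case. By \eqref{eq:LA} and Lemma \ref{convex}, $h_0$ then sends some essential loops to loops of arbitrarily small diameter. This is impossible, since $h_0$ is homotopic to a homeomorphism.

By the compactness theorem of Mahler and Mumford \cite{Mu}, we may now pass to a subsequence and find diffeomorphisms $\theta_m$ of $\Sigma_0$ such that $\theta_m^*g_m$ converges smoothly to a metric $g$ of constant curvature. Let $\Sigma=(\Sigma_0,g)$. If $Z$ is a projective plane, we take isometries $\theta_m$ from the round projective plane $\Sigma$. If $Z$ is a sphere, we take conformal maps $\theta_m$ from $\Sigma=\Stwo$, normalized so that $h_0\circ\theta_m$ sends three fixed points of $\Stwo$ to three fixed distinct points of $Z$. In every case, the monotone maps $h_m=h_0\circ\theta_m$ satisfy
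\begin{equation}\label{eq:limsup}
\limsup_{m\to\infty}\int_\Sigma|\nabla(u_i\circ h_m)|^2\le2w_i\qquad\text{for every }i .
\end{equation}

We show that the $h_m$ are equicontinuous. Given a small $\eta>0$, choose $\epsilon>0$ so that every Jordan curve in $Z$ of diameter less than $\epsilon$ bounds a closed disk of diameter less than $\eta$. Fix $\rho_0$ less than the injectivity radius of $\Sigma$. In the spherical case, also require that a disk of radius $\rho_0$ contain at most one of the three normalizing points. Apply \eqref{eq:LA} to geodesic annuli. We find $\rho>0$ such that, for all large $m$ and all $q\in\Sigma$, there is a closed disk $U$ centered at $q$, of radius between $\rho$ and $\rho_0$, with $\diam h_m(\partial U)<\epsilon$.

Let $h'$ be a homeomorphism sufficiently close to $h_m$. Then $h'(\partial U)$ bounds a disk of diameter less than $\eta$. This disk cannot be the closure of $h'(\Sigma\setminus U)$. Indeed, that set is not a disk unless $Z$ is a sphere, and in that case it contains the images of two normalizing points. So the disk is $h'(U)$. Letting $h'\to h_m$, we get $\diam h_m(B(q,\rho))\le\eta$.

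A subsequence of the $h_m$ therefore converges uniformly to a map $h$. It is a uniform limit of homeomorphisms, so it is monotone. By \eqref{eq:limsup} and lower semicontinuity, $u_i\circ h\in W^{1,2}(\Sigma)$, with Dirichlet integral at most $2w_i$.

Finally, let $A,B$ be positively separated open sets, and let $F_0\subseteq A$ and $F_1\subseteq B$ be plates. The modulus between two sets is at most the Dirichlet integral of any continuous Sobolev function equal to $0$ on one and $1$ on the other. Letting $k\to\infty$ in \eqref{eq:family}, we obtain
\[
\md_2(h^{-1}(F_0),h^{-1}(F_1))\le2C_2\,c(F_0,F_1)\le2C_2\acap_2(A,B).
\]
The sets $A$ and $B$ are increasing unions of plates, and $\md_2$ is continuous along increasing unions of path families \cite[Section 5.2]{HKST}. This proves the theorem with $C=2C_2$.
\end{proof}

\section{Quasisymmetric uniformization}\label{sec:qs}

For a continuous map $h\colon\Sigma\to Z$ and $0<r<R<1/2$, write
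\[
m(x,r,R)=\md_2\bigl(h^{-1}(B(x,r)),h^{-1}(Z\setminus\overline B(x,R))\bigr).
\]
If $r_1>\dots>r_{k+1}$, the serial law for modulus gives
\begin{equation}\label{eq:serial}
m(x,r_{k+1},r_1)\le2\Bigl(\sum_{j\le k}m(x,r_{j+1},r_j)^{-1}\Bigr)^{-1}.
\end{equation}
Here we use only the even or only the odd $j$, so that the annuli can be enlarged slightly and remain disjoint.

\begin{proof}[Proof of Corollary \ref{lehto}]
We may assume $r_1<1/2$. By Theorem \ref{main} and \eqref{eq:serial}, the paths from $h^{-1}(x)$ to the nonempty open set $h^{-1}(Z\setminus\overline B(x,r_1))$ have modulus zero. Two continua in $\Sigma$ are always joined by a family of positive modulus. So the connected set $h^{-1}(x)$ is a point.
\end{proof}

The next lemma supplies the doubling property when it is not assumed.

\begin{lemma}\label{doubling}
A compact connected metric space with $\varphi_2(1/6)<\infty$ is doubling.
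\end{lemma}

\begin{proof}
Let $R\le1$, and let $x_1,\dots,x_N\in B(x,R)$ have mutual distances at least $R/2$. We must bound $N$. Let $n$ be least with $s^{-n}\le R/100$, and let $k\ge0$ be largest with $s^{-k}\ge R$. Then $n-k\le L$ for some $L=L(s)$.

By \eqref{eq:adj}, each of the distinct vertices $v_n(x_i)$ is reached from $v_k(x)$ by a vertical path. The union of these paths contains a tree of depth $n-k$, rooted at $v_k(x)$, whose leaves are the $v_n(x_i)$. Some vertex of this tree has at least $N^{1/L}$ children. Hence there is a set $I$ of at least $N^{1/L}$ indices such that the vertices $v_n(x_i)$, $i\in I$, are joined to a common vertex by edge-disjoint paths $P_i$ with at most $L$ edges.

Split $I$ into two parts whose sizes differ by at most one. Let $A$ and $B$ be the corresponding unions of the balls $B(x_i,R/20)$. Then $\Delta(A,B)\ge1/6$, so there is an admissible $\tau$ with $\norm{\tau}_{2,\infty}^2\le\varphi_2(1/6)+1$.

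Only boundedly many edges have $\tau>1/(5L)$. So all but boundedly many $P_i$ have $\tau$-length at most $1/5$. Next fix a small $t=t(s)$. By \eqref{eq:S} and \eqref{eq:mass}, $\nu_{n,t}(Z)$ is bounded, and the balls $B(x_i,2s^{-n})$ are disjoint. So for all but boundedly many $i$, Lemma \ref{ray} gives a ray from $v_n(x_i)$ into $B(x_i,R/20)$ of $\tau$-length at most $1/5$. These bounds depend only on $s$ and $\varphi_2(1/6)$.

If $N$ were large, each part of $I$ would contain an index with both properties. This would give a path from $A$ to $B$ of $\tau$-length at most $4/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qs}]
Clearly (ii) implies (iii). By Lemma \ref{doubling}, (iii) implies (iv).

Assume (iv), and let $L=2t_0+1$. The pairs $B(x,r)$, $Z\setminus\overline B(x,Lr)$ have relative distance at least $t_0$, so their asymptotic capacities are uniformly bounded. Given positively separated open sets $A,B$, cover $A$ by finitely many small balls and take the maximum of the corresponding admissible functions. This shows that $\acap_2(A,B)<\infty$. Theorem \ref{main} and Corollary \ref{lehto} now give a homeomorphism $h\colon\Stwo\to Z$. By \eqref{eq:serial}, $m(x,r,R)\lesssim1/\log(R/r)$ when $R/r$ is large.

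We conclude as in \cite{BK}. Suppose four points of $Z$ have small cross-ratio
\[
\frac{d(z_1,z_3)\,d(z_2,z_4)}{d(z_1,z_4)\,d(z_2,z_3)} .
\]
In an LLC space this is quantitatively equivalent to the existence of continua $F_0\ni z_1,z_3$ and $F_1\ni z_2,z_4$ with $\Delta(F_0,F_1)$ large \cite[Lemma 2.10]{BK}. These continua are separated by an annulus with $R/r$ large. Hence $\md_2(h^{-1}(F_0),h^{-1}(F_1))$ is small. By the Loewner property of $\Stwo$, the preimages have large relative distance. So the points $h^{-1}(z_i)$ have small cross-ratio, quantitatively. A bijection with this property from a uniformly perfect space to a doubling space is quasi-M\"obius \cite[Lemma 3.3]{BK}. Both spaces are bounded, so $h$ is quasisymmetric. This proves (i).

Assume (i), and let $f\colon Z\to\Stwo$ be quasisymmetric. Then $Z$ is doubling and LLC, and $X$ has bounded degree. Put $\rho(v)=\diam f(B_v)$. By quasisymmetry, $\rho$ has comparable values at adjacent vertices. Consider the vertices $v$ for which $\rho(v)\in(r,2r]$ and $f(B_v)$ meets a given disk of radius $r$. By quasisymmetry of $f^{-1}$, their balls have comparable radii and lie within a bounded multiple of that radius from one another. So there are boundedly many of them.

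Let $\Delta(A,B)\ge t$, and put $\delta=\dist(f(A),f(B))$. After possibly exchanging $A$ and $B$, quasisymmetry gives $\diam f(A)\le C(t)\delta$. Call a vertex $v$ \emph{inner} if $\rho(v)\le\delta$ and $\dist(f(v),f(A))\le\delta$. Put
\[
\tau(vw)=\min\bigl(1,(\rho(v)+\rho(w))/\delta\bigr)
\]
on edges with an inner endpoint, and $\tau=0$ elsewhere. Follow a path from $A$ to $B$ up to its first vertex that is not inner, or to its end if there is none. Either the last edge has weight $1$, or the images of the centers have moved a distance at least $\delta$. So $\tau$ is admissible. The count in the previous paragraph gives $\#\{\tau>\lambda\}\le C'(t)\lambda^{-2}$. This proves (ii).
\end{proof}

\section{Examples}\label{sec:ex}

For an edge $e$, let $\ell(e)$ be the smaller level of its endpoints. Their centers are at distance at most $4s^{-\ell(e)}$. Therefore
\begin{equation}\label{eq:lip}
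\tau(e)=\min\bigl(1,4s^{-\ell(e)}/\dist(A,B)\bigr)
\end{equation}
is always admissible for $A,B$. The spaces below are understood to be rescaled to diameter $1$.

\begin{lemma}\label{smooth}
Let $Z$ be a metric $2$-sphere. Let $\Omega\subseteq Z$ be a domain carrying a smooth Riemannian metric whose distance is locally $2$-bi-Lipschitz to $d$. If a monotone map $h\colon\Stwo\to Z$ satisfies \eqref{eq:main} with some constant, then $h\colon h^{-1}(\Omega)\to\Omega$ is a quasiconformal homeomorphism.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and let $r$ be small, locally uniformly in $x$. Put $\tau(e)=\min(1,4s^{-\ell(e)}/r)$ on edges with an endpoint $v\in B(x,3r)$ such that $s^{-\ell(v)}\le r$, and $\tau=0$ elsewhere. As in the preceding proof, $\tau$ is admissible for $B(x,r)$ and $Z\setminus\overline B(x,2r)$. Its support has $\lesssim(rs^n)^2$ edges with $\ell(e)=n$. Hence $m(x,r,2r)$ is bounded by a constant independent of $x$ and $r$.

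The proof of Corollary \ref{lehto} shows that $h$ is injective over $\Omega$. Let $f$ be its inverse there, and let $U$ be a small Riemannian disk centered at $x$. The modulus between $f(U)$ and the exterior of $f(16U)$ is bounded. So these two connected sets cannot both cross a round annulus about $f(x)$ with large ratio of radii. It follows that
\[
(\diam f(U))^2\lesssim\operatorname{area}f(16U).
\]
Discrete convolutions of $f$ therefore have locally bounded Dirichlet integrals. Thus $f\in W^{1,2}_{\mathrm{loc}}$, and the same inequality gives $|Df|^2\lesssim|J_f|$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $Z$ be a closed round hemisphere with its boundary collapsed to a point $o$, equipped with the quotient metric. This is a standard example in the theory of surfaces of finite area. Level $n$ has $\lesssim s^{2n}$ vertices. Of these, $\lesssim s^n$ lie within $10s^{1-n}$ of $o$, and the others have bounded degree. So there are $\lesssim s^{2n}$ edges with $\ell(e)=n$. The functions \eqref{eq:lip} then show that all weak $2$-capacities are finite. By Lemma \ref{smooth}, a homeomorphism satisfying \eqref{eq:main} would map a punctured sphere quasiconformally onto an open hemisphere. No such map exists.

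(ii) Choose $\epsilon_j\downarrow0$ so quickly that $\#\{j:\epsilon_j>\lambda^2\}=o(\psi(\lambda))$ as $\lambda\to0$. Let $g\colon[0,1]\to[0,1]$ be continuous, smooth on $(0,1]$, and zero at $0$ and near $1$. Choose it so that for each $j\ge1$, its graph over $[2^{-j},2^{1-j}]$ has length between $1$ and $3$ and height at most $\epsilon_j$. Let $Z$ be the surface of revolution
\[
\{((1+g(y))e^{i\theta},y):0\le y\le1,\ \theta\in\R\}\subseteq\R^3,
\]
closed off by a smooth cap at each end, with the Euclidean metric.

This surface is covered by $\lesssim r^{-2}(1+\#\{j:\epsilon_j>r\})$ balls of radius $r$, and its filling has bounded degree. For small $\lambda$, the function \eqref{eq:lip} therefore satisfies
\[
\#\{\tau>\lambda\}\le C(A,B)\,\lambda^{-2}\bigl(1+\#\{j:\epsilon_j>\lambda^2\}\bigr)\le\psi(\lambda)\lambda^{-2}.
\]

Let $\Omega=Z\cap\{y>0\}$. The profile has infinite length, and its distance from the axis lies between $1$ and $2$. So $\Omega$ is conformally equivalent to the plane. Suppose a monotone map $h$ satisfies \eqref{eq:main}. By Lemma \ref{smooth}, $h^{-1}(\Omega)$ is quasiconformally equivalent to the plane, so its complement in $\Stwo$ is one point. But $h$ maps this complement onto the lower cap, a contradiction.
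\end{proof}

\begin{remark}\label{rug}
In $[0,1]\subseteq\R^2$, replace each interval $[2^{-j},2^{1-j}]$ by a scaled copy of the $j$th polygonal approximation to the von Koch arc. The result is a rectifiable quasi-arc $J$. The boundary $Z$ of the $3$-cell $J\times[0,1]^2\subseteq\R^4$ is a doubling LLC sphere, and it is covered by $\lesssim r^{-2}$ balls of radius $r$. It is not a quasisphere. Otherwise, rescaling would give a quasisymmetric embedding in the plane of the product of the Koch arc and an interval, which does not exist (see the introduction of \cite{BK}).

Give $Z$ a quasisymmetrically equivalent Ahlfors $Q$-regular metric \cite[Chapter 14]{He}. Then $Q>2$ by \cite[Theorem 1.1]{BK}, so every nonempty open set has infinite area. In a filling of the new metric, use the Euclidean diameters of the balls $B_v$ as weights. The count in the proof of Theorem \ref{qs} shows that all weak $2$-capacities are finite. Thus Theorem \ref{main} applies to this Ahlfors regular LLC sphere, although $\varphi_2\equiv\infty$.
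\end{remark}

\end{document}
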